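\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}\newcommand{\cO}{\mathcal O}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}\newcommand{\cJ}{\mathcal J}\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}\newcommand{\cA}{\mathcal A}\newcommand{\ty}{\mathsf}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\codim}{codim}

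\begin{document}

\title[Automorphism groups of regular orbit spaces]{Automorphism groups of regular
orbit spaces and of configuration spaces of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The configuration space $\cC^n(\C)$, whose automorphisms were found by Lin and
Zaidenberg, is the space of regular orbits of the symmetric group. We extend their
theorem to all finite complex reflection groups, and determine exactly when the
automorphism group is solvable. The discriminant variety and its Milnor fiber are
treated as well. We then turn to $\cC^n(\PP^1)$, the case they left open. For every
even $n>2$ its automorphisms are the regular elements of an amalgamated product of a
linear group and a triangular group. For every odd $n>3$ this description is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $W\subset\GL(V)$ be a finite group generated by complex reflections, and let
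$V^\circ$ be the complement of its mirrors. The \emph{regular orbit space}
$\cC_W=V^\circ/W$ is the complement, in the affine space $V/W$, of the
\emph{discriminant variety} $\Sigma_W=\{D=0\}$; the polynomial $D$ is taken reduced.
For the symmetric group acting on $\C^n$ one obtains the configuration space
$\cC^n(\C)$. Lin and Zaidenberg \cite[Theorems 1.1, 1.2]{LZ} gave a formula for the
automorphisms of $\cC^n(\C)$ and showed that they form a solvable group. They left
open the same problem for the space $\cC^n(\PP^1)$ of $n$-point subsets of $\PP^1$.
Theorems \ref{t1}, \ref{t2}, and \ref{tame} extend their result to an arbitrary $W$,
and Theorem \ref{t3} deals with $\PP^1$.

Maps of varieties are regular unless they are called holomorphic or rational.
We write $\cO_+$ and $\cO^\times$ for the additive group of regular functions and
the group of units, and $N(W)$ for the normalizer of $W$ in $\GL(V)$.

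If $W_1,\dots,W_k$ are the irreducible factors of $W$ and $l=\dim V^W$, then
\begin{equation}\label{dec}
\cC_W=\cC_{W_1}\times\dots\times\cC_{W_k}\times\C^l .
\end{equation}
For $\cC^n(\C)$ we have $k=l=1$. Call an irreducible group \emph{standard} if all its
reflections have order $2$ and, in case the rank is $2$, it is dihedral or one of
$G(4,2,2)$, $G_{12}$, $G_{22}$. Each factor in (\ref{dec}) is isomorphic to the
regular orbit space of a standard group (Lemma \ref{std}), so nothing is lost by
considering these groups only.

Let $W$ be irreducible. The scalars modulo the center $Z(W)$ form a group
$T\cong\C^*$ acting effectively on $V/W$; we denote this action by $t\cdot Q$. Every
unit $u$ on $\cC_W$ is homogeneous, $u(t\cdot Q)=t^{\wt u}u(Q)$, and defines an
endomorphism
$$\tau_u(Q)=u(Q)\cdot Q .$$
For $W=G(2e,e,n)$ the substitution $Q=\{x_1^{2e},\dots,x_n^{2e}\}$,
$z=(x_1\cdots x_n)^2$ identifies $\cC_W$ with
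\begin{equation}\label{model}
\cC_{e,n}=\Big\{(Q,z)\in\cC^n(\C^*)\times\C^*\ \Big|\ z^e=\prod_{q\in Q}q\Big\}.
\end{equation}
This variety carries the \emph{inversion} $\iota(Q,z)=(Q^{-1},z^{-1})$.

\begin{thm}\label{t1}
Let $W$ be a standard irreducible group. The automorphisms of $\cC_W$ are exactly
the maps
$$S=\tau_u\circ g\circ\iota^\delta,\qquad u\in\cO^\times(\cC_W),\quad
\wt u\in\{0,-2\},\quad g\in N(W),\quad\delta\in\{0,1\},$$
where $\delta=0$ unless $W=G(2e,e,n)$ with $n\ge3$. The automorphisms of
$\cC_W\times\C$ are exactly the maps
$$F(Q,y)=(S(Q),\,a(Q)y+b(Q)),\qquad a\in\cO^\times(\cC_W),\quad b\in\cO(\cC_W),$$
with $S$ as above. If $W$ has rank at least $2$ and $\Sigma_W$ is irreducible, then
$\Aut\cC_W=N(W)/W$.
\end{thm}

\begin{thm}\label{t2}
Let $W$ be any finite complex reflection group, with $k$ and $l$ as in
\textup{(\ref{dec})}.

\textup{(a)} If $k\le1$ and $l\le1$, then $\Aut\cC_W$ is solvable. Otherwise it
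contains a free group of rank $2$.

\textup{(b)} If $l=1$ and $\dim V>2$, then the connected algebraic subgroups of
$\Aut\cC_W$ are Abelian or metabelian of rank at most $k+1$, and the maximal tori
are conjugate.

\textup{(c)} If $k=l=1$ and $W_1$ has type $\ty A_n$ $(n\ge2)$, $\ty E_6$, $\ty E_7$,
$\ty E_8$, $\ty H_3$, or $\ty H_4$, then
$\Aut\cC_W\cong(\cO_+(\cC_{W_1})\rtimes(\C^*)^2)\rtimes\Z$, and all finite subgroups
of this group are Abelian.
\end{thm}

Type $\ty A$ gives the two main theorems of \cite{LZ}. Theorem \ref{tame} provides
the formula for automorphisms when $W$ is reducible, and also covers dominant
holomorphic self-maps.

Now let $\cZ=\cC^n(\PP^1)$ and $G=\PGL(2,\C)$. Let $K$ be the fraction field of
$\cO(\cZ)^G$, and put $\cA=K\cdot\cO(\cZ)$. The $K$-automorphisms of the
\emph{generic orbit} $\cZ_K=\Spec\cA$ are birational transformations of $\cZ$. Among
them are the M\"obius transformations with coefficients in $K$, and the
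\emph{shears}
$$Q\mapsto Q+b(Q),\qquad b\in\cA\ \text{invariant under translations}.$$
Let $\cH\subset\Aut_K\cZ_K$ be the centralizer of $G$. For $n>4$ this is the
automorphism group of a $G$-torsor, that is, of a conic over $K$. Put
$$\cL=\PGL(2,K)\times\cH,\qquad\cB=\Aff(K)\times\cH,$$
and let $\cJ$ be the group generated by $\cB$ and the shears.

\begin{thm}\label{t3}
Let $n>2$ be even.

\textup{(a)} The group $\Aut_K\cZ_K$ is the amalgamated product $\cL*_{\cB}\cJ$.

\textup{(b)} An endomorphism of $\cC^n(\PP^1)$ is an automorphism if and only if it
is a product of shears and elements of $\cL$.

\textup{(c)} Any $\C_+$-action on $\cC^n(\PP^1)$ is conjugate in $\cL*_{\cB}\cJ$ to
an action by shears.

\noindent For every odd $n>3$ both \textup{(a)} and \textup{(b)} are false.
\end{thm}

We recall what was known before. Holomorphic self-maps of $\cC_W$ for the Coxeter
series $\ty B$ and $\ty D$ were studied by Zinde \cite{Zin} and Kaliman \cite{Kal};
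see also \cite[\S6]{LZ}. Thus the new cases of Theorem \ref{t1} are the exceptional
groups and the non-real series. Recent work on $\cC^n(\C)$, notably \cite{DHMS},
classifies maps that change the number of points. The results in this area usually
pass through homomorphisms of braid groups. Our proofs of Theorems \ref{t1} and
\ref{t2} use instead the log canonical model of $\cC_W/T$. For complements of
hyperplane arrangements this model was found by Hacking, Keel, and Tevelev
\cite{HKT}. The idea of extending self-maps to it and studying their action on the
boundary appears in papers of Kurul and Werner \cite{KW} and of Shaw and Werner
\cite{SW}. Here one has to work on the quotient by $W$, since an automorphism is not
known in advance to lift to the arrangement complement.

On $\cC^n(\PP^1)$ we use one result, a special case of the Tame Map Theorem.

\medskip\noindent{\bf Lin's Theorem} (\cite{Lin}; see \cite[\S1]{LZ}).
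\emph{For $n>4$ each $G$-orbit in $\cC^n(\PP^1)$ is stable under all automorphisms.}
\medskip

\noindent The proof of Theorem \ref{t3} follows the route by which Rentschler
\cite{Ren} deduced Jung's theorem from a classification of locally nilpotent
derivations. Parity enters through a conic without rational points, known for $n=6$
as the Mestre obstruction.

\begin{rems}
(a) For odd $n$ we do not obtain generators of $\Aut\cC^n(\PP^1)$. For $n>3$ the
generic orbit is then $\PGL(2)$ itself, and every $\C_+$-action on this threefold
occurs (Proposition \ref{odd}). See \cite{LV} for wild automorphisms of its double
cover.

(b) The individual factors in Theorem \ref{t3}(b) are not claimed to be regular on
all of $\cZ$.
\end{rems}

The paper is arranged in the following way. In Section \ref{s2} we compactify
$\cC_W/T$, and in Section \ref{s3} we find all isomorphisms between these
compactifications. Theorems \ref{t1} and \ref{t2} are deduced in Section \ref{s4}.
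Section \ref{s5} treats the levels of the discriminant. Section \ref{s6}, which can
be read independently, contains the proof of Theorem \ref{t3}.

\section{Regular orbit spaces and their compactifications}\label{s2}

\subsection{Standard groups}
Fix a $W$-invariant Hermitian form. A \emph{root} is a nonzero vector orthogonal to a
mirror, and a \emph{flat} is an intersection of mirrors. By Steinberg's theorem the
pointwise stabilizer $W_L$ of a flat $L$ is generated by reflections, and $W$ acts
freely on $V^\circ$. The groups $W_L$ are the \emph{parabolic} subgroups. A flat
$L\ne0,V$ is \emph{irreducible} if $W_L$ acts irreducibly on $L^\perp$.

We need the following data from the Shephard--Todd classification; see
\cite[Ch.~6 and Appendices B, C]{OT}. The standard groups of rank $n\ge3$ are the
Coxeter groups, $G(e,e,n)$, $G(2e,e,n)$, and $G_{24}$, $G_{27}$, $G_{29}$, $G_{31}$,
$G_{33}$, $G_{34}$. The mirrors form two orbits for $\ty F_4$ and $G(2e,e,n)$, and one
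orbit otherwise. For $G_{24}$ and $G_{27}$ (rank $3$) there are lines lying on
exactly three mirrors, and lines lying on exactly four. The groups $G_{29}$, $G_{31}$
(rank $4$) have parabolic subgroups of type $\ty A_1^2$, and $G_{33}$, $G_{34}$ (ranks
$5$, $6$) have parabolic subgroups of type $\ty A_1^3$.

If $V^W=0$ and all reflections have order $2$, then $D$ is the product of the squared
equations of the mirrors. In terms of the degrees $d_i\ge2$ of the basic invariants,
\begin{equation}\label{degD}
\deg D=2\sum(d_i-1)>\max d_i\qquad\text{if the rank is at least }2 .
\end{equation}

\begin{lem}\label{std}
For any irreducible $W$ there is a standard $W'$ with $\cC_W\cong\cC_{W'}$. In rank
at least $3$ the two groups have the same discriminant in suitable basic invariants.
\end{lem}

\begin{proof}
In rank $1$ we have $\cC_W=\C^*$. For $G(de,e,n)$ with $d\ge2$, put
$Q=\{x_i^{de}\}$ and $z=(x_1\cdots x_n)^d$. Then $D=z\disc(Q)$, independently of $d$.
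The groups $G_{25}$, $G_{26}$, $G_{32}$ have the discriminants of $\ty A_3$,
$\ty B_3$, $\ty A_4$, see \cite{OS}. In rank $2$ the discriminant is one of
$$x^2-y^m\ (m\ge3),\quad x^3-y^4,\quad x^3-y^5,\quad y(x^2-y^m),\quad y(x^3-y^2),$$
see \cite{Ban}. The first three belong to the dihedral groups, $G_{12}$, and $G_{22}$.
In the last two cases $y$ is a unit on $\cC_W$. A substitution $x\mapsto xy^j$ reduces
the fourth case to $m=1$ or $2$, that is, to $\ty I_2(4)$ or $G(4,2,2)$. The
substitution $(x,y)\mapsto(x/y,1/y)$ reduces the fifth to $y(x^3-y)$, that is, to
$\ty I_2(6)$.
\end{proof}

\subsection{Restricted arrangements}
Let $W$ be irreducible, and let $L\ne0$ be a flat. The mirrors not containing $L$ cut
out an arrangement of hyperplanes in $L$. Denote by $U^L$ its complement in $\PP(L)$.
Two of its hyperplanes are \emph{linked} if a third one contains their intersection.

\begin{lem}\label{link}
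Any two hyperplanes of this arrangement are joined by a chain of linked ones.
\end{lem}

\begin{proof}
Consider the roots not orthogonal to $L$, and join two of them if they are not
orthogonal to each other. Let $\Psi$ be a connected component of this graph and $V_1$
its span. Let $\alpha$ be any root not orthogonal to some $\beta\in\Psi$, and let
$s_\beta$ be a reflection with root $\beta$. If $\alpha\not\perp L$, then
$\alpha\in\Psi$. If $\alpha\perp L$, then the root $s_\beta\alpha=\alpha+c\beta$,
$c\ne0$, is orthogonal neither to $L$ nor to $\beta$, and so lies in $\Psi$. In both
cases $\alpha\in V_1$. Thus each root lies in $V_1$ or in $V_1^\perp$. Hence $V_1=V$,
and the graph is connected.

If adjacent vertices $\beta,\gamma$ define distinct hyperplanes of $L$, then
$s_\beta\gamma=\gamma+c\beta$ defines a third one through their intersection.
\end{proof}

A suitably scaled ratio of the equations of two linked hyperplanes omits $0$ and $1$
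on $U^L$. By the lemma such ratios generate $\cO(U^L)$. A holomorphic function on a
smooth algebraic variety that omits $0$ and $1$ is regular \cite{Bor}. Together with
Picard's theorem this gives

\begin{cor}\label{hyp}
Holomorphic maps $\C\to U^L$ are constant. Holomorphic maps from a smooth algebraic
variety to $U^L$ are regular.
\end{cor}

\subsection{The log canonical model}
Let $W$ be irreducible and $U=U^V$. Blowing up the subspaces $\PP(L)\subset\PP(V)$,
$L$ irreducible, in order of increasing dimension, one gets the minimal wonderful
model $\bar U$ of De Concini and Procesi. We use the following properties
\cite[\S\S3, 4]{DCP}. The variety $\bar U$ is smooth and projective, and $W$ acts on
it. The boundary $B=\bar U\setminus U$ has simple normal crossings, with one component
$B_L$ for each irreducible flat. A family of components has a common point if and
only if the family of flats is \emph{nested}. This means that for any pairwise
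incomparable members $L_1,\dots,L_j$ the groups $W_{L_i}$ are the irreducible factors
of $W_{L_1\cap\dots\cap L_j}$. Finally, each open stratum is a product of varieties
$U^{L'}$ attached to flats of irreducible parabolic subgroups, $W$ included.

\begin{lem}\label{ample}
The divisor $K_{\bar U}+B$ is ample.
\end{lem}

\begin{proof}
A basis $\alpha_1,\dots,\alpha_m$ of $L^*$ made of equations of hyperplanes gives the
logarithmic form $\bigwedge_{i>1}d\log(\alpha_i/\alpha_1)$ on $U^L$. It is a constant
multiple of $\Omega/(\alpha_1\cdots\alpha_m)$, where $\Omega$ is the Euler form, and
so has no zeros. If $\alpha,\beta$ are linked via $\gamma$, then the bases
$(\alpha,\gamma,\dots)$ and $(\beta,\gamma,\dots)$ give forms whose ratio is
proportional to $\beta/\alpha$. By Lemma \ref{link}, logarithmic canonical forms
define an embedding of $U^L$. Hence they define an embedding of each open stratum.

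By adjunction, $K_{\bar U}+B$ restricts to the log canonical divisor of each closed
stratum. Given an irreducible closed subvariety of $\bar U$, take the smallest closed
stratum containing it. We see that $K_{\bar U}+B$ is big on this subvariety. So it
has positive degree on every curve, and is therefore nef and big on every subvariety.
The Nakai--Moishezon criterion applies.
\end{proof}

Now let $W$ be a product of standard groups $W_i$, with $V^W=0$. Let $T$, $U$, $\bar U$
be the products of the corresponding objects for the $W_i$, and put
$$X=U/W=\cC_W/T,\qquad\bar X=\bar U/W,\qquad
\Delta=\partial X+\sum_E(1-1/r_E)\bar E .$$
Here $\partial X=\bar X\setminus X$, and $r_E$ is the ramification index of $U\to X$
over a prime divisor $E\subset X$. The pull-back of $K_{\bar X}+\Delta$ is
$K_{\bar U}+B$. Hence $K_{\bar X}+\Delta$ is ample, and
$$\bar X=\Proj R,\qquad R_m=H^0(\bar U,m(K_{\bar U}+B))^W .$$
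We regard the elements of $R$ as rational pluricanonical forms on $X$. They also
determine $\Delta$: for sufficiently divisible $m$ the largest pole order along a
prime divisor of an element of $R_m$ is the coefficient of that divisor in $m\Delta$.

\subsection{Induced maps}
Objects attached to a second group $W'$ of the same kind are marked with a prime.

\begin{prop}\label{ind}
\textup{(a)} A holomorphic map $F\colon\cC_W\to\cC_{W'}$ sends $T$-orbits into
$T'$-orbits, and induces a morphism $\varphi\colon X\to X'$.

\textup{(b)} Call $F$ \emph{nondegenerate} if $\varphi$ is dominant. If $F$ is
nondegenerate, and there exists a nondegenerate map $\cC_{W'}\to\cC_W$, then $\varphi$
extends to an isomorphism $(\bar X,\Delta)\to(\bar X',\Delta')$.
\end{prop}

\begin{proof}
(a) Parametrize a $T$-orbit by $\C^k$ and lift its image under $F$ to $V'^\circ$. The
projection of the lift to $U'$ is constant by Corollary \ref{hyp}. So $\varphi$ exists
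as a map of sets.

Choose a section $U\to V^\circ$, by setting the equation of one mirror in each factor
equal to $1$. Pull back the covering $V'^\circ\to\cC_{W'}$ along
$U\to\cC_W\to\cC_{W'}$, and take a connected component $Z$. The finite unramified
covering $p\colon Z\to U$ is algebraic by the Riemann existence theorem. It comes with
a holomorphic map $p'\colon Z\to U'$ lying over $\varphi$, which is regular by
Corollary \ref{hyp}. As $Z\to X$ is finite and surjective and $X$ is normal, $\varphi$
is a morphism.

(b) We have $\dim X=\dim X'$. For $\omega\in R'_m$ the form $p'^*\omega$ is
logarithmic on $Z$. It is the pull-back under $p$ of the $W$-invariant rational form
on $U$ defined by $\varphi^*\omega$. Since $p$ is finite and \'etale, the logarithmic
ramification formula at the generic points of divisors of $\bar U$ shows that the
latter form is logarithmic too. Thus $\varphi^*$ embeds $R'_m$ in $R_m$. There is also
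an embedding in the opposite direction, and the spaces have finite dimension. Hence
$\varphi^*R'=R$, and the claim follows.
\end{proof}

\section{Isomorphisms of the pairs $(\bar X,\Delta)$}\label{s3}

\subsection{Principal divisors}\label{ss:pr}
In this subsection $W$ is standard and irreducible, of rank $n\ge3$. The components
$E_L$ of $\partial X$ correspond to the $W$-orbits of irreducible flats. Our aim is to
recognize those that come from mirrors.

\begin{defi}
The \emph{depth} of a component $E$ of the reduced boundary of a log canonical pair is
the largest codimension of a log canonical center contained in $E$ and in no other
such component. We call $E$ \emph{principal} if it meets all the other components and
none of them has larger depth.
\end{defi}

Under a finite crepant morphism, the log canonical centers upstairs are the components
of the preimages of those downstairs; see the proof of \cite[Proposition 5.20]{KM}.
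So the centers of $(\bar X,\Delta)$ are the images of the closed strata of $\bar U$.
Consequently, the depth of $E_L$ is the largest size of a nested subset of the orbit
$WL$. The members of such a subset are incomparable, so their orthogonal complements
form a direct sum different from $V$. Therefore
\begin{equation}\label{depth}
\operatorname{depth}E_L\le(n-1)/\codim L .
\end{equation}

Let us list the irreducible flats for $G(e,e,n)$, $e\ge3$, and for $G(2e,e,n)$. A
\emph{diagonal} flat with support $I$, $|I|\ge2$, is given by the condition that the
$\zeta_ix_i$, $i\in I$, are all equal. Here the $\zeta_i$ are fixed roots of unity of
order dividing $e$ or $2e$, respectively. A \emph{coordinate} flat with support $I$,
$|I|<n$, is given by $x_i=0$ for $i\in I$; for $G(e,e,n)$ one needs $|I|\ge2$. Two
incomparable flats are nested if and only if their supports are disjoint and at least
one of them is diagonal. Let $\Theta_r$ be the component of $\partial X$ given by the
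coordinate flats with $|I|=r$.

\begin{prop}\label{princ}
The principal divisors of $(\bar X,\Delta)$ are the images of the mirrors, except for
$\Theta_1$ in the case of $G(2e,e,n)$. No basic invariant vanishes on a mirror that
gives a principal divisor, and $\bar U\to\bar X$ has ramification index $2$ along such
a mirror.
\end{prop}

\begin{proof}
Suppose first that the mirrors form one orbit. Their image $E$ meets every $E_L$,
since $L$ lies in a mirror. If $W$ is a Coxeter group, then its diagram, being a tree,
has at least $n/2$ pairwise non-adjacent vertices. So $\operatorname{depth}E\ge n/2$.
The same bound holds for $G_{29}$, $G_{31}$, $G_{33}$, $G_{34}$. By (\ref{depth}) all
other depths are smaller.

For $G(e,e,n)$ with $e\ge3$, $n\ge4$, the depth of $E$ is $\lfloor n/2\rfloor$, and the
other depths are at most $\lfloor n/3\rfloor<\lfloor n/2\rfloor$. For $G(e,e,3)$ with
$e\ge3$, $G_{24}$, and $G_{27}$, the other components come from points of $\PP^2$.
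They have depth $1$, are pairwise disjoint, and are at least two in number. In all
these cases $E$ is the only principal divisor.

For $\ty F_4$ one reads off from the Coxeter diagram that each of the two mirror
divisors meets all the components. They have equal depths by symmetry. The remaining
components have depth $1$, and correspond to three orbits of flats of codimension $2$
and two orbits of codimension $3$. Two distinct flats of the same codimension $\ge2$
are never nested in rank $4$, so none of these components is principal.

For $G(2e,e,n)$ the image $E$ of the diagonal mirrors meets all the components. If
$n\ge4$, it is singled out by its depth as before. If $n=3$, all depths are $1$. The
other components are then $\Theta_1$, $\Theta_2$, and those given by diagonal lines,
and the first two are disjoint from the rest.

Let $H$ be a mirror giving a principal divisor. The equation of the corresponding
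component of $\Sigma_W$ has degree greater than every $d_i$. This follows from
(\ref{degD}) in the case of one orbit. For $\ty F_4$ it reads $24>12$, and for
$G(2e,e,n)$ it reads $2en(n-1)>\max\{2e(n-1),2n\}$. Hence no basic invariant vanishes
on $H$. If $w\in W$ acts on $H$ as a scalar $\lambda$, it follows that
$\lambda^{d_i}=1$ for all $i$. Then $\lambda\in Z(W)$ and $\lambda^{-1}w\in W_H$. So
the inertia group of $\PP(H)$ in $W/Z(W)$ has order $2$.
\end{proof}

\subsection{Irreducible groups}
Let $W,W'$ be standard and irreducible, of rank $n\ge2$, and let
$\varphi\colon(\bar X,\Delta)\to(\bar X',\Delta')$ be an isomorphism.

\begin{lem}\label{lift}
Suppose that $\varphi$ induces a bijection between the images of the mirrors, and
preserves the ramification indices of $\bar U\to\bar X$ and $\bar U'\to\bar X'$ over
them. Then $\varphi$ is induced by a linear map $g$ with $gWg^{-1}=W'$.
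\end{lem}

\begin{proof}
The morphism $\bar X\to\PP(V)/W$ contracts precisely the boundary components that do
not come from mirrors. So $\varphi$ identifies open subsets of $\PP(V)/W$ and
$\PP(V')/W'$ whose complements have codimension at least $2$, and it preserves all
ramification indices there. The preimages $P\subset\PP(V)$ and $P'\subset\PP(V')$ of
these subsets are simply connected. By Abhyankar's lemma and purity of the branch
locus, the normalization of their fiber product is \'etale over both. Hence $\varphi$
lifts to an isomorphism $P\to P'$. The lift preserves $\cO(1)$ and its sections, and
so comes from a linear map $g$.

This map sends mirrors to mirrors and conjugates $\C^*W$ to $\C^*W'$. If $s\in W$ is a
reflection, then $gsg^{-1}$ is an element of order $2$ in $\C^*W'$, hence is unitary.
Its fixed hyperplane is a mirror of $W'$, so $gsg^{-1}\in W'$. The same applies to
$g^{-1}$.
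\end{proof}

Let $n\ge3$ and $\gcd(e,n)=\gcd(e',n)$. By a \emph{monomial map} we mean a map
\begin{equation}\label{mono}
\cC_{e,n}\to\cC_{e',n},\quad(Q,z)\mapsto(z^aQ^{\varepsilon},z^b),\qquad
\varepsilon=\pm1,\ \ a,b\in\Z,\ \ e'b=\varepsilon e+an .
\end{equation}
Such maps exist in both directions. They are nondegenerate, because $X$ and $X'$ are
finite over $\cC^n(\C^*)/\C^*$ and the induced map covers the identity or the
inversion. By Proposition \ref{ind} they induce isomorphisms of pairs.

\begin{prop}\label{irr}
Either $\varphi$ is induced by a linear map conjugating $W$ to $W'$, or $n\ge3$,
$W=G(2e,e,n)$, $W'=G(2e',e',n)$, and $\gcd(e,n)=\gcd(e',n)$. In the latter case
$\varphi$ is induced by an element of $N(W)$ followed by a monomial map, and for
$e=e'$ also by some $g\circ\iota^\delta$ with $g\in N(W)$.
\end{prop}

\begin{proof}
If $n=2$, then all boundary points come from mirrors. For each standard group of rank
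$2$, an orbit of mirrors has $|W/Z(W)|/2$ elements, so the ramification indices are
$2$. Lemma \ref{lift} applies.

Let $n\ge3$. The rank of $\cO^\times(X)/\C^*$ is the number of orbits of mirrors minus
one. This number and the number of principal divisors are preserved by $\varphi$. By
Proposition \ref{princ}, Lemma \ref{lift} applies unless $W=G(2e,e,n)$ and
$W'=G(2e',e',n)$.

In the remaining case $\cO^\times(X)/\C^*$ is generated by $h=\disc(Q)/z^{e(n-1)}$.
This function vanishes along the diagonal flats. Along a coordinate flat of
codimension $r$ it has order $-2er(n-r)<0$. As $\varphi$ respects the principal
divisors, $\varphi^*h'$ is proportional to $h$ and not to $h^{-1}$. So $\varphi$ takes
the set of the $\Theta_r$ to the set of the $\Theta'_r$.

The components disjoint from $\Theta_r$ are those given by diagonal flats with
$|I|>\max\{r,n-r\}$. Their number is smallest exactly for $r=1$ and $r=n-1$. It then
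equals the number of orbits of diagonal lines. Such an orbit is determined by the
$e$th root of unity $(\zeta_1\cdots\zeta_n)^2$ modulo $n$th powers of $e$th roots of
unity, so there are $\gcd(e,n)$ orbits. Hence $\gcd(e,n)=\gcd(e',n)$.

Composing $\varphi$ with the inverse of an isomorphism induced by a monomial map, we
may assume that $e=e'$. Then $\varphi$ preserves the pair $\{\Theta_1,\Theta_{n-1}\}$.
The inversion comes from the Cremona transformation $x_i\mapsto1/x_i$, and so
interchanges these two divisors. After composing $\varphi$ with it on either side, if
necessary, we can apply Lemma \ref{lift}.
\end{proof}

\subsection{Products}
\begin{lem}\label{prod}
Let $W,W'$ be products of standard groups. Any isomorphism
$(\bar X,\Delta)\to(\bar X',\Delta')$ is, up to a permutation, a product of
isomorphisms between the factors of positive dimension.
\end{lem}

\begin{proof}
The factors $\bar X_i$ are normal and projective, and $H^1(\bar X_i,\cO)=0$. On a
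product of varieties with these properties every line bundle is an exterior product.
Applying this to the pull-back of an ample bundle, we see that any contraction of the
product (a morphism with connected fibers onto a normal projective variety) is a
product of contractions.

The variety $\bar X_i$ has a birational contraction onto $\PP(V_i)/W_i$, whose Picard
number is $1$. So $\bar X_i$ is not a nontrivial product, and neither is $\bar X'_j$.
It follows that each composite $\bar X\to\bar X'\to\bar X'_j$ depends on one factor
only, and that different $j$ use different factors. Finally, $\Delta$ is the sum of
the pull-backs of the $\Delta_i$.
\end{proof}

\section{The group $\Aut\cC_W$}\label{s4}

\subsection{Nondegenerate maps}
Let $W,W'$ be products of standard groups, without nonzero fixed vectors. A map
$\Phi\colon\cC_W\to\cC_{W'}$ is \emph{elementary} if, up to a permutation of the
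factors, it is a product of maps of two kinds: linear isomorphisms conjugating $W_i$
to $W'_i$, and elements of $N(W_i)$ followed by monomial maps (\ref{mono}).

\begin{thm}\label{tame}
\textup{(a)} Let $F$ be a biholomorphic map $\cC_W\to\cC_{W'}$ or, for $W'=W$, a
nondegenerate holomorphic self-map. Then
\begin{equation}\label{form}
F(Q)=u(Q)\cdot\Phi(Q),
\end{equation}
where $\Phi$ is elementary and $u\colon\cC_W\to T'$ is holomorphic. If $F$ is regular,
then so is $u$.

\textup{(b)} A map \textup{(\ref{form})} with regular $u$ satisfies
$F(t\cdot Q)=A(t)\cdot F(Q)$ for a homomorphism $A\colon T\to T'$. It is an
isomorphism if and only if $A$ is.
\end{thm}

\begin{proof}
(a) By Propositions \ref{ind} and \ref{irr} and Lemma \ref{prod}, some elementary map
induces the same $\varphi$ as $F$. (The factors of rank one can be matched because
$\dim T=\dim T'$.) Let $\Phi$ be any such map. For the $j$th factor of $\cC_{W'}$
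choose a Laurent monomial $\chi_j$ of weight $1$ in the basic invariants. The
meromorphic functions $u_j=(\chi_j\circ F)/(\chi_j\circ\Phi)$ satisfy (\ref{form}) on a
dense open set. If $w_j$ is the weight of the discriminant $D'_j$, then
$u_j^{w_j}=(D'_j\circ F)/(D'_j\circ\Phi)$. So $u_j$ has neither zeros nor poles. It is
rational if $F$ is regular.

(b) The homomorphism $A$ exists because units are homogeneous and elementary maps are
equivariant. If $F$ is an isomorphism, then $A$ is injective, hence bijective.
Conversely, let $A$ be bijective. Then $F$ is birational, since $\varphi$ is an
isomorphism and general orbits are free. The weights of units form a subgroup of
finite index in the character group of $T'$. So for any homogeneous $f\in\cO(\cC_W)$
there are $m>0$ and a unit $v$ on $\cC_{W'}$ such that
$f^m/F^*v\in\cO(X)=F^*\cO(X')$. Thus $F$ is finite, and therefore an isomorphism.
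\end{proof}

The sufficiency of the congruence in the next statement is the geometric form of known
isomorphisms between braid groups; cf.\ \cite[\S4]{CM}.

\begin{cor}
Two non-conjugate standard irreducible groups have isomorphic regular orbit spaces if
and only if they are $G(2e,e,n)$ and $G(2e',e',n)$ with $n\ge3$ and
$e'\equiv\pm e\pmod n$.
\end{cor}

\begin{proof}
By Theorem \ref{tame} only this series has to be examined, with
$\kappa=\gcd(e,n)=\gcd(e',n)$. We have $t\cdot(Q,z)=(t^{e/\kappa}Q,t^{n/\kappa}z)$.
The weights of units are the multiples of $n/\kappa$, and for the map (\ref{mono})
one has $A(t)=t^b$. So an isomorphism exists if and only if one can take
$b\equiv\pm1\pmod{n/\kappa}$ in (\ref{mono}).
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Let $S\in\Aut\cC_W$. By Propositions \ref{ind} and \ref{irr}, some
$S\circ(g\circ\iota^\delta)^{-1}$ induces the identity on $X$. By the proof of Theorem
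\ref{tame}(a) it equals $\tau_u$ for a unit $u$. For $\tau_u$ we have
$A(t)=t^{1+\wt u}$, so $\tau_u$ is an automorphism if and only if $\wt u\in\{0,-2\}$.

A morphism $\C\to\cC_W$ lifts to $V^\circ$. The equations of the mirrors become
polynomials without zeros, so the morphism is constant. Hence an automorphism of
$\cC_W\times\C$ permutes the lines $\{Q\}\times\C$, and has the stated triangular form
(cf.\ \cite[\S2]{LZ}). The same argument shows that any automorphism of (\ref{dec})
permutes the fibers $\C^l$.

Finally, let $\Sigma_W$ be irreducible and the rank at least $2$. The units are
$cD^j$. The order of $Z(W)$ divides each $d_i$, and some $d_i$ exceeds $2$. So
$\deg D>\sum d_i\ge2|Z(W)|$, that is, $\wt D>2$. Therefore $u$ is constant. \qed

\subsection{Proof of Theorem \ref{t2}}
By Lemma \ref{std} we may assume the factors standard.

(a) If $l\ge2$, then $\Aut\cC_W\supset\GL(2,\C)$. If $k\ge2$, consider the automorphisms
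$Q_1\mapsto D_2(Q_2)^2\cdot Q_1$ and $Q_2\mapsto D_1(Q_1)^2\cdot Q_2$, each identical on
the other factors. They normalize $T$, and act on it by opposite elementary matrices
with off-diagonal entries at least $2$. Such matrices generate a free group.

For the first assertion let $W$ be irreducible. The maps $\tau_u$ form a normal
subgroup of $\Aut\cC_W$, in which those with $\wt u=0$ form an Abelian subgroup of
index at most $2$. The condition $\delta=0$ defines a subgroup of index at most $2$ in
$\Aut\cC_W$. By Theorem \ref{t1}, solvability of $\Aut\cC_W$ and $\Aut(\cC_W\times\C)$
thus reduces to that of $N(W)/W$.

The latter group is reductive, so it acts faithfully on a graded space of basic
invariants. Hence it is Abelian if the $d_i$ are distinct. This covers type $\ty A$,
the dihedral groups, and the exceptional standard groups.

For the other groups we claim that the set of coordinate axes has at most four images
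under $N(W)$. For $G(4,2,2)$ these are among the three orbits of mirrors. For
$G(de,e,n)$ with $n\ge3$, any other image is one of the $\gcd(e,n)$ orbits of diagonal
lines. Such an orbit has $(de)^{n-1}/\gcd(e,n)$ elements, which equals $n$ only for
$G(3,3,3)$ and $G(2,2,4)$. The claim follows. So there is a homomorphism from $N(W)$ to
the symmetric group on four letters whose kernel contains $W$ and consists of monomial
matrices. Since $W$ contains all permutation matrices, this kernel is Abelian modulo
$W$.

(b) Let $\mathcal X=\prod\cC_{W_i}$. By Theorem \ref{tame}, $\Aut\mathcal X$ is a
countable union of cosets of $T$. An irreducible complex variety is not a countable
union of proper closed subsets, so the neutral component of $\Aut\mathcal X$ is $T$.
By \cite[Theorem 3.13]{LZ}, the assertions of (b) hold for $\mathcal X\times\C$
whenever $\mathcal X$ is affine of dimension greater than $1$ and this neutral
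component is a torus of rank $k$.

(c) Modulo $\C^*W_1$, an element of $N(W_1)$ is real orthogonal and preserves a
chamber, so it is a diagram automorphism. For the listed types a nontrivial one equals
$-w_0$, where $w_0$ is the longest element. Hence $N(W_1)=\C^*W_1$, and the
automorphisms are $(Q,y)\mapsto(s\cdot Q,\,tD(Q)^jy+b(Q))$. The exponent $j$ defines a
split surjection onto $\Z$ with kernel $\cO_+(\cC_{W_1})\rtimes(\C^*)^2$. A finite
subgroup lies in this kernel and embeds in $(\C^*)^2$. \qed

\section{The groups $\Aut\Sigma_W$ and $\Aut\mathcal{SC}_W$}\label{s5}

Here $W$ is standard and irreducible, of rank $n\ge3$, and $\mathcal{SC}_W=\{D=1\}$.
By Lemma \ref{std} the results cover all irreducible groups of rank at least $3$. For
type $\ty A$ they are known; see \cite[Theorem 4.1]{LZ}, where the statement on
$\mathcal{SC}_W$ goes back to Kaliman.

\begin{thm}
$\Aut\Sigma_W=N(W)/W$.
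\end{thm}

\begin{proof}
By (\ref{degD}), applied to parabolic subgroups, $\Sigma_W$ is singular at the image of
any point lying on two mirrors. So each component of its smooth locus has a finite
unramified covering by the cone over some $U^H$, $H$ a mirror. By Corollary \ref{hyp}
any $F\in\Aut\Sigma_W$ permutes the $T$-orbits in the smooth locus. Restricting $F$ to
general orbits, we get on each component an identity $F(t^a\cdot Q)=t^b\cdot F(Q)$ with
nonzero integers $a,b$. Two components meet in a set of positive dimension, so $b/a$
does not depend on the component. Then $F^*$ multiplies all degrees in $\cO(\Sigma_W)$
by $b/a$, which forces $b/a=1$.

By (\ref{degD}), the graded automorphism $F$ extends uniquely to a graded automorphism
of $V/W$. The covering $V\to V/W$ is ramified exactly over $\Sigma_W$, with index $2$.
As in Lemma \ref{lift}, $F$ lifts to an automorphism of $V$ normalizing $W$. The lift
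commutes with the scalars by continuity, and so is linear.
\end{proof}

\begin{thm}
The group $\Aut\mathcal{SC}_W$ is the stabilizer of $D$ in $N(W)/W$, unless
$W=G(2e,e,n)$ and $n$ divides $2e$. In the latter case this stabilizer has index $2$,
and the other coset contains $j(Q,z)=(z^{2e/n}Q^{-1},z)$.
\end{thm}

\begin{proof}
Put $Y=\mathcal{SC}_W$ and $w=\wt D$, and let $\mu\subset T$ be the subgroup of order
$w$. Then $Y/\mu=X$. Let $\chi$ be a Laurent monomial of weight $1$ in the basic
invariants. The covering $Y\to X$ is obtained by extracting the $w$th root $\chi$ of
$\chi^w/D\in\C(X)$. By Proposition \ref{princ} this function has a simple pole along
each principal divisor. So $Y$ is irreducible, and the normalization $\bar Y$ of
$\bar X$ in $Y$ is totally ramified over the principal divisors, with local parameter
$1/\chi$.

The hypersurface $\{D=1\}\subset V$ is finite and \'etale over both $Y$ and $U$. Hence
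$K_{\bar Y}+\partial Y$ is the pull-back of $K_{\bar X}+\Delta$. So
$(\bar Y,\partial Y)$ is the log canonical model of $Y$. The group $\Aut Y$ acts on it,
and is finite because $Y$ is of log general type \cite[Theorem 11.12]{Ii}.

The depth of a component of $\partial Y$ is at most that of its image. Over a principal
divisor there is a single component; it has the same depth and meets all the others.
Components with disjoint images are disjoint. So the principal divisors of $\bar Y$ are
those lying over the principal divisors of $\bar X$, and any $\psi\in\Aut Y$ permutes
them. For $t\in\mu$, both $t$ and $\psi t\psi^{-1}$ fix a principal divisor pointwise
and act on its normal bundle by $t^{-1}$. As $\Aut Y$ is finite, they coincide.

Therefore $\psi$ extends to a $T$-equivariant automorphism
$S=\tau_u\circ g\circ\iota^\delta$ of $\cC_W=(T\times Y)/\mu$ with $D\circ S=D$. If
$\delta=0$, then $u$ is constant, because $D\circ g$ is proportional to $D$. If
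$\delta=1$, then equivariance forces $\wt u=-2$. So $n/\gcd(e,n)$ divides $2$, that is,
$n$ divides $2e$. In this case $j$ is an equivariant involution with $\delta=1$ that
preserves $z$ and $\disc(Q)$, and $S\circ j$ has $\delta=0$.
\end{proof}

\section{The group $\Aut\cC^n(\PP^1)$}\label{s6}

\subsection{The generic orbit}
Throughout this section $n\ge4$.

\begin{lem}\label{orb}
Every automorphism of $\cZ$ preserves each $G$-orbit. Thus
$\Aut\cZ\subset\Aut_K\cZ_K$.
\end{lem}

\begin{proof}
For $n>4$ this is Lin's Theorem. Let $n=4$. A morphism $\SL(2,\C)\to\cZ$ lifts to the
ordered configuration space, and the cross-ratio of the lift is a unit, hence a
constant. So automorphisms permute the orbits and act on the line $\cZ/G=\C$. The
fundamental group of an orbit has order $8$, with two exceptions of orders $16$ and
$24$. The two corresponding points of the line are fixed, so the action is trivial.
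\end{proof}

Choose $Q_0\in\cZ_K(\bar K)$. The map $g\mapsto gQ_0$ makes $\SL(2)$ over $\bar K$ the
universal covering of the scheme $\cZ_K$. Its deck group $\Gamma$ consists of the
semilinear maps
$$g\mapsto\sigma(g)c,\qquad\sigma\in\operatorname{Gal}(\bar K/K),\quad
c\in\SL(2,\bar K),\quad\sigma(Q_0)=cQ_0 .$$
Let $r=(r_1,r_2)$ and $s=(s_1,s_2)$ be the rows of $g$. Then
$$\cA=\mathcal R^\Gamma,\qquad\mathcal R=\bar K[r,s]/(r_1s_2-r_2s_1-1).$$
The lifts of the elements of $\Aut_K\cZ_K$ are exactly the $\bar K$-automorphisms of
the variety $\SL(2)$ that normalize $\Gamma$. The groups $\PGL(2,K)$ and $\cH$ lift to
left and right translations, respectively. The shears lift to the maps
\begin{equation}\label{shear}
(r,s)\mapsto(r+b(s)s,\ s),\qquad b\in\bar K[s]^\Gamma .
\end{equation}
These maps and the swap $(r,s)\mapsto(s,-r)$ generate a group $\mathcal E$ commuting
with $\Gamma$.

\begin{lem}\label{nofix}
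If $n$ is even, then $\Gamma$ has no fixed point on the projective line of row vectors.
\end{lem}

\begin{proof}
Otherwise, changing $Q_0$, we may assume that $(0:1)$ is fixed, so that all the
matrices $c$ are upper triangular. Then $gQ_0\mapsto g(\infty)$ is well defined over
$K$, and gives a $G$-equivariant rational map $\cZ\dashrightarrow\PP^1$. Write it by
means of two coprime homogeneous polynomials in the coefficients of a binary form of
degree $n$. Since $\SL(2,\C)$ has no characters, they define a nonzero equivariant map
from the space of forms to $\C^2$. This is impossible, because $-1$ acts trivially on
the source and by $-1$ on the target.
\end{proof}

\subsection{Locally nilpotent derivations}
Let $n$ be even. We abbreviate ``locally nilpotent derivation'' to LND. By Rentschler's
theorem \cite{Ren}, a nonzero LND of $\Bbbk[x,y]$, $\Bbbk$ a field of characteristic
zero, has kernel $\Bbbk[\ell]$ for a variable $\ell$, and equals
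$f(\ell)(\ell_x\partial_y-\ell_y\partial_x)$ for a polynomial $f$.

Fix coprime positive integers $\alpha,\beta$, and filter $\mathcal R$ by
$\deg r_i=\alpha$, $\deg s_i=\beta$. The associated graded ring is
$$\bar{\mathcal R}=\bar K[xu,xv,yu,yv]\subset\mathcal P=\bar K[x,y,u,v],\qquad
r=x\,(u,v),\quad s=y\,(u,v).$$
Give $x,y,u,v$ the degrees $\alpha,\beta,0,0$ and the \emph{Cox degrees} $-1,-1,1,1$.
Then $\bar{\mathcal R}$ is the part of Cox degree $0$. The group $\Gamma$ acts on
$\mathcal P$, fixing $x,y$ and transforming $(u,v)$ as a row vector.

Let $\vartheta\ne0$ be an LND of $\mathcal R$ commuting with $\Gamma$. Its leading part
is a nonzero homogeneous LND of $\bar{\mathcal R}$. The variety
$(\mathbb A^2\setminus0)^2$ is a $\mathbb G_m$-torsor over the smooth locus of
$\Spec\bar{\mathcal R}$, and line bundles on a normal variety have unique
$\mathbb G_a$-linearizations. So the leading part lifts canonically to an LND
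$\partial$ of $\mathcal P$ of Cox degree $0$, whose flow preserves
$(\mathbb A^2\setminus0)^2$. By uniqueness, $\partial$ is homogeneous and commutes with
$\Gamma$.

\begin{lem}\label{lead}
Up to interchanging $x$ and $y$,
$$\partial=c\,(x+qy^m)^j\,(\partial_y-mqy^{m-1}\partial_x),$$
where $j,m\ge1$, $c,q\in\bar K[u,v]$, and $c\ne0$. Either $q=0$, or $\alpha=m\beta$ and
$q$ is a $\Gamma$-invariant binary form of degree $m-1$.
\end{lem}

\begin{proof}
We first show that $\partial u=\partial v=0$. The quotient $\mathbb F$ of
$(\mathbb A^2\setminus0)^2$ by the $2$-torus of the two gradings is the Hirzebruch
surface $\mathbb F_{|\alpha-\beta|}$, ruled by $(u:v)$. The kernel of $\partial$ is
bigraded and has transcendence degree $3$. So it contains non-proportional elements
$f_1,f_2$ of the same bidegree. The image in $\mathbb F$ of a general orbit of
$\partial$ is a curve, since a torus orbit contains no affine line. The rational
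function $f_1/f_2$ is regular and constant along this curve. Hence the closures of
these curves are the general members of a $\Gamma$-invariant pencil. A base point of
the pencil lies on the closure but not on the curve itself, which is an image of
$\mathbb A^1$. So there is at most one base point, and by Lemma \ref{nofix} there is
none.

The pencil is therefore a ruling of $\mathbb F$. It is given by $(u:v)$, or else
$\alpha=\beta$ and it is given by $(x:y)$. If $\partial(x/y)=0$, then $x$ divides
$\partial x$, and so $\partial x=\partial y=0$. The component of $\partial$ of highest
degree in $x$ is then $x^ay^b\xi$, where $\xi$ is a nonzero homogeneous
$\Gamma$-invariant LND of $\bar K[u,v]$. The kernel of $\xi$ is generated by a linear
form, which contradicts Lemma \ref{nofix}. Hence $\partial(u/v)=0$, and
$\partial u=\partial v=0$.

Now apply Rentschler's theorem over $\bar K(u,v)$. As $\partial$ is homogeneous, we can
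take $\ell$ homogeneous, and then $f(\ell)=c\ell^j$ with $j\ge0$. A variable has a
nonzero linear part. So, up to interchanging $x$ and $y$, we have $\ell=px+qy^m$ with
coprime $p,q\in\bar K[u,v]$ and $p\ne0$; if $q\ne0$, then $\alpha=m\beta$. This
normalization determines $\ell$ up to a factor from $\bar K^*$, so $\ell$ is homogeneous
for the Cox degree. Since $\partial x,\partial y\in\mathcal P$, the Gauss lemma gives
$c\in\bar K[u,v]$. The Cox degree of $\partial y=cp\ell^j$ is $-1$. In terms of the
degrees of the binary forms $c$ and $p$, this reads
$$\deg c+\deg p+j(\deg p-1)=-1 .$$
Hence $p$ is constant and $j\ge1$. With $p=1$ the polynomial $\ell$ is unique, and so
$\Gamma$-invariant.
\end{proof}

\begin{prop}\label{lnd}
Any nonzero LND $\vartheta$ of $\mathcal R$ commuting with $\Gamma$ is conjugate under
$\mathcal E$ to an LND with kernel $\bar K[s]$.
\end{prop}

\begin{proof}
Expand elements of $\mathcal R$ in the monomials not divisible by $r_1s_2$. Take the
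bidegrees in $(r,s)$ of the monomials of the $\vartheta r_i$, shifted by $(-1,0)$, and
those of the $\vartheta s_i$, shifted by $(0,-1)$. Let $\Pi$ be the sum of their convex
hull and the negative quadrant. The leading part of $\vartheta$ for $(\alpha,\beta)$
consists of the terms on the corresponding face of $\Pi$. If this face is a vertex,
then $q=0$ in Lemma \ref{lead}. So each vertex is $(j,-1)$ or $(-1,j)$ with $j\ge1$, and
there is at most one of each kind.

Suppose there are two vertices, and choose $(\alpha,\beta)$ normal to the edge joining
them. After the swap, if necessary, $\partial$ is as in Lemma \ref{lead}, with $q\ne0$.
The shear (\ref{shear}) with $b=q(s)$ preserves the filtration and induces the
substitution $x\mapsto x+qy^m$. Conjugating by it, we turn $\partial$ into
$cx^j\partial_y$. The new polygon still has the vertex $(j,-1)$, while its other
vertex, if any, is strictly lower than before. So the sum of the positive coordinates
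of the vertices drops.

After finitely many steps, and possibly a swap, the only vertex is $(-1,j)$. This forces
$\vartheta s_1=\vartheta s_2=0$. The subring $\bar K[s]$ is algebraically closed in
$\mathcal R$ and has transcendence degree $2$, so it is the whole kernel.
\end{proof}

\subsection{Proof of Theorem \ref{t3} for even $n$}
\emph{Step 1: generation.} Let $F$ be an automorphism of $\SL(2)$ normalizing $\Gamma$.
The LND $s_1\partial/\partial r_1+s_2\partial/\partial r_2$ has kernel $\bar K[s]$ and
commutes with $\Gamma$. So its conjugate by $F$ commutes with $\Gamma$ too. By
Proposition \ref{lnd}, after multiplying $F$ by an element of $\mathcal E$ we may assume
that $F$ preserves $\bar K[s]$. It then induces an automorphism $f$ of the $s$-plane,
which normalizes $\Gamma$ and preserves the complement of the origin. A plane
automorphism of degree greater than $1$ has a unique indeterminacy point on the line at
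infinity. For $f$ this point would be fixed by $\Gamma$. By Lemma \ref{nofix}, $f$ is
linear: $f(s)=\lambda sM$ with $\det M=1$.

Put $F_0(g)=\operatorname{diag}(\lambda^{-1},\lambda)\,gM$. For $\gamma\in\Gamma$ the
maps $F_0\gamma F_0^{-1}$ and $F\gamma F^{-1}\in\Gamma$ both have the form
$g\mapsto\operatorname{diag}(\nu^{-1},\nu)\sigma(g)M'$ with $\det M'=1$, and they agree
on the second row. So they are equal, and $\sigma(\lambda)=\pm\lambda$. Thus
$\lambda^2\in K$, and $F_0$ is a lift of an element of $\cB$. Replacing $F$ by
$F_0^{-1}F$, we may assume that $F$ fixes $s$.

Now $F$ acts on the fibers of $s\colon\SL(2)\to\mathbb A^2\setminus0$ by affine maps.
Their slope is a unit on the base, hence a constant. If it were not $1$, the fixed
points would form a section. A section would extend over the origin, contradicting
$r_1s_2-r_2s_1=1$. So $F(r,s)=(r+b(s)s,s)$ with $b\in\bar K[s]$. As $\Gamma$ acts
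faithfully on the $s$-plane, $F$ commutes with $\Gamma$. Hence $F$ is a shear.

\emph{Step 2: relations.} Take $\alpha=\beta=1$. Call a pair of elements of
$\mathcal R$ \emph{good} if its top degree part is $h\cdot(u,v)M$, where
$0\ne h\in\mathcal P$ and $M\in\GL(2,\bar K)$. If $s'$ is good and $b$ is a polynomial
of degree $m$, then $b(s')s'$ is good of degree $(m+1)\deg s'$.

Suppose that in a pair of rows $(r',s')$ the row $s'$ is good and $\deg s'\ge\deg r'$.
This holds for $(r,s)$ and for its images under $\cL$. An element of $\cJ\setminus\cB$
is a shear with non-constant $b$ followed by an element of $\cB$. It makes the first
row good and of degree greater than $\deg s'$, and keeps the degree of the second row.
If an element of $\cL\setminus\cB$ is applied next, the second row becomes good of this
larger degree, and our supposition holds again. By induction, an alternating word
containing a letter from $\cJ\setminus\cB$ has degree greater than $1$, and so does not
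lie in $\cL$. This proves (a). It also shows, for $n$ of either parity, that
\begin{equation}\label{good}
\text{a lift of any element of }\langle\cL,\cJ\rangle\text{ has a good row.}
\end{equation}

\emph{Step 3: regularity.} Necessity in (b) follows from (a) and Lemma \ref{orb}.
Conversely, let an endomorphism $F$ of $\cZ$ belong to $\langle\cL,\cJ\rangle$.
Translations and the maps (\ref{shear}) preserve the invariant volume form of $\SL(2)$.
So $F$ preserves every $G$-invariant pluricanonical form on $\cZ$. One such form is
$\Omega^{2n-2}/\disc^{n+1}$, where $\Omega$ is the Euler form of $\PP^n$, and it has no
zeros or poles on $\cZ$. Hence $F$ is \'etale. Being birational, it is an open
embedding, and it is surjective by the Ax--Grothendieck theorem.

Finally, a $\C_+$-action on $\cZ$ fixes $K$ by Lemma \ref{orb}, and its generator lifts
to an LND of $\mathcal R$ commuting with $\Gamma$. So (c) follows from Proposition
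\ref{lnd} and the last paragraph of Step 1. \qed

\subsection{Odd $n$}
\begin{prop}\label{odd}
Let $n>3$ be odd. Then $\cZ_K\cong\PGL(2)$ over $K$, and every LND of $\cA$ over $K$
generates a $\C_+$-action on $\cZ$ after multiplication by a suitable nonzero
invariant. Moreover, $\Aut\cZ\not\subset\langle\cL,\cJ\rangle$.
\end{prop}

\begin{proof}
A general configuration has trivial stabilizer, so $\cZ_K$ is a $G$-torsor. Its quotient
by the affine group is a conic. The condition $\infty\in Q$ defines on this conic a
divisor of odd degree $n$. Hence the conic has a $K$-point, and the torsor is trivial.
The second assertion follows by clearing denominators on a finite set of generators of
$\cO(\cZ)$.

Take $Q_0\in\cZ_K(K)$ and apply this to
$s_2^2(r_2\,\partial/\partial r_1+s_2\,\partial/\partial s_1)$. We get an automorphism
of $\cZ$ whose lift has the rows $(r_1+cs_2^2r_2,\,r_2)$ and $(s_1+cs_2^3,\,s_2)$ for
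some $c\in K^*$. Neither row is good, and (\ref{good}) gives the last assertion.
\end{proof}

This completes the proof of Theorem \ref{t3}.

\end{document}
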